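\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\med}{\medskip}
\newcommand{\qed}{\hfill$\Box$\medskip}


\begin{document}

\title{On the restriction of the Steinberg character\\ of a finite orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} We give a short proof of Zalesski's theorems on the multiplicities and the irreducible constituents of the restriction of the Steinberg character from $SO_{n+1}(q)$ to $SO_n(q)$. The proof works with functions on flags, is valid for every $q$, and does not use Deligne--Lusztig theory.

\section{Introduction}

The restriction of an irreducible character of a finite classical group to the next smaller classical group is usually hard to decompose. For the Steinberg character of an orthogonal group the problem was solved by Zalesski \cite{Z}. The purpose of this paper is to derive his two main theorems directly from the geometry of the natural module.

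Let $W$ be an orthogonal space over $\Fq$, let $V$ be a non-degenerate hyperplane of $W$, and put $H=SO(W)$, $G=SO(V)$. The prime power $q$ is arbitrary; for $q$ even, $SO$ stands for the group usually denoted by $\Omega$. We write $St_H$ for the Steinberg character of $H$. The following are Theorems 1.1 and 1.2 of \cite{Z}.

\begin{theo}\label{t1}
$(1)$ If $\dim V$ is odd then $St_H|_G$ is multiplicity free.

$(2)$ If $\dim V$ is even then every irreducible character of $G$ occurs in $St_H|_G$ at most twice.
\end{theo}

An irreducible character is called regular if it occurs in a Gelfand--Graev character.

\begin{theo}\label{t2}
Let $\rho$ be an irreducible constituent of $St_H|_G$ which is not regular. Then $G$ has a maximal parabolic subgroup $P$ with Levi subgroup $L=GL_m(q)\times SO(V_1)$, where $m>0$ and $V_1\subset V$ is non-degenerate or zero, such that $\rho$ occurs in $\sigma^G$. Here $\sigma$ is the inflation to $P$ of a regular character of $L$ of the form $St_{GL_m(q)}\otimes\rho'$, with $\rho'$ a regular character of $SO(V_1)$.
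\end{theo}

The proof in \cite{Z} adapts a method of Hiss and Zalesski \cite{HZ}. The Curtis dual of $St_H|_G$ is evaluated on all maximal tori, the resulting sum of Deligne--Lusztig characters is analysed in the dual group, one Lusztig series at a time, and the multiplicities are then obtained from Howlett--Lehrer theory. That approach also distributes the constituents among the Lusztig series, a question which we do not consider.

We need none of these tools. Apart from the geometry of classical groups, we use only the standard realization of $St_H$ on a space $S(W)$ of functions on flags and, at one point, the formula for its values. The full orthogonal group acts on $S(W)$, and Theorem \ref{t1} is deduced from the following statement.

\begin{theo}\label{t3}
Let $\lam$ be an arbitrary linear form on an orthogonal space $W$, and let $K$ be its stabilizer in $O(W)$. Then $S(W)$ is a multiplicity free $K$-module.
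\end{theo}

If $V=\ker\lam$ then $|K:G|\leq 2$, which accounts for the number 2 in Theorem \ref{t1}. Theorem \ref{t3} is proved by Gelfand's trick: we show that all $K$-endomorphisms of $S(W)$ are symmetric matrices, so they commute. This is done by splitting off one hyperbolic plane at a time. The kernel of $\lam$ may become degenerate in the process, and it is by allowing all $\lam$ that the induction becomes possible. Theorem \ref{t2} is proved independently, by looking at the largest subspace of $V$ that belongs to a flag in the support of a constituent.

For the symplectic, unitary and general linear groups, the analogue of Theorem \ref{t3} is obtained in \cite{HZ}, where the orthogonal case was left as a question. Branching from $H$ to $G$ for other characters is studied by Reeder \cite{R} and by Wang \cite{W1,W2}. The general solution in \cite{W2} assumes $q$ odd and sufficiently large, and rests on Reeder's formula and the Lusztig correspondence.

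Several ingredients of our argument have a history. Harmonic functions on chambers are an established tool for the distinction of Steinberg representations, see \cite{B,WZ}. Lemma \ref{level} is a form of the projection argument behind the Solomon--Tits theorem \cite{S1}. Lemma \ref{type} is \cite[Proposition 4.1]{Z}, which we prove anew. Lemma \ref{aff} is the classical analysis of the affine Steinberg module, compare \cite{S2,L}. Combining Gelfand's trick with an induction that admits singular vectors is reminiscent of the $p$-adic multiplicity one theorems \cite{AGRS}.

\med
{\bf Notation}. The characteristic of $\Fq$ is $p$, and $\psi$ is a fixed non-trivial character of $(\Fq,+)$. Representations are over ${\mathbb C}$. The stabilizer of an object $x$ in a group $X$ is denoted by $X_x$.

An orthogonal space is a space with a quadratic form $Q$, with polar form $b$, such that the radical of $b$ contains no non-zero singular vector. A subspace is non-degenerate if it is an orthogonal space itself. The Witt index of $W$ is denoted by $r(W)$. We call $W$ split if $\dim W\leq 2r(W)+1$; this is automatic for $\dim W$ odd. By $SO(W)$ we mean the group of rational points of the identity component ${\mathbf{SO}}(W)$ of the orthogonal group. See \cite{T} for the geometry of these groups.

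The group $G$ is embedded in $H$ as usual. If $W=V\oplus V^\perp$ then $G$ acts trivially on $V^\perp$. Otherwise $q$ is even and $\dim V$ is odd, and each element of $G$ has a unique extension lying in $H$. If $V=\ker\lam$ and $K=O(W)_\lam$, then $G$ is a subgroup of index at most 2 in $K$, and $G=K\cap H$ for $\dim V$ odd.

Let $U$ be a Sylow $p$-subgroup of a finite reductive group. A linear character of $U$ is non-degenerate if it is non-trivial on each simple root subgroup and trivial on the other positive root subgroups. An irreducible character is regular precisely when its restriction to $U$ contains a non-degenerate character \cite[Ch.~14]{DM}. In particular, all irreducible characters of a torus are regular. So is the Steinberg character, as it restricts to the character of the group algebra of $U$.

\section{Some properties of the Steinberg module}

Let $r=r(W)$. A {\it flag} of $W$ is a chain $F=(F_1\subset\cdots\subset F_r)$ of totally singular subspaces with $\dim F_i=i$. For $1\leq i\leq r$, the {\it $i$-panel} through $F$ is the set of flags that agree with $F$ in all terms except possibly the $i$-th. A complex function on flags is {\it harmonic} if its sum over every panel is zero. The harmonic functions form an $O(W)$-module $S(W)$. If $r=0$, there is one flag and no panel, so $S(W)={\mathbb C}$. For a vector space $X$ we define a $GL(X)$-module $A(X)$ in the same way, using the complete flags of $X$ and the $i$-panels with $1\leq i<\dim X$.

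The Steinberg character of a finite reductive group $H$ with Borel subgroup $B$ is afforded by the functions on $H/B$ that have sum zero on each fibre of $H/B\to H/P$, for every parabolic subgroup $P\supset B$ corresponding to a single simple reflection; see \cite{S1} or \cite[\S 66]{CR}. Hence $A(X)$ affords $St_{GL(X)}$ and $S(W)$ affords $St_H$. Only the case $\dim W=2r>0$ calls for a comment. Then $H$ has two orbits on flags, and each $r$-panel consists of one flag from each. So a harmonic function is determined by its restriction to one orbit, which is $H/B$. For $r\geq2$ the $(r-1)$-panels in the two orbits give the conditions for the last two simple reflections of $D_r$.

\med
Fix a singular line $\ell$ of $W$ and put $\ov W=\ell^\perp/\ell$. A singular line $k$ is {\it opposite} to $\ell$ if $k\not\subset\ell^\perp$. In this case $\ell+k$ is a hyperbolic plane, and we identify $E_k=(\ell+k)^\perp$ with $\ov W$ by the natural isometry. A flag $x$ of $\ov W$, viewed in $E_k$, yields two flags of $W$:
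$$\ell*x=(\ell\subset\ell+x_1\subset\cdots\subset\ell+x_{r-1}),\qquad
k*x=(k\subset k+x_1\subset\cdots\subset k+x_{r-1}).$$
The first does not depend on $k$. Every flag beginning with $\ell$ or $k$ arises in this way from a unique $x$. If $f$ is harmonic then so are $x\mapsto f(\ell*x)$ and $x\mapsto f(k*x)$.

\begin{lemma}\label{level}
Let $f\in S(W)$, and let $k$ run over the lines opposite to $\ell$.

$(1)$ $f(\ell*x)+\sum_k f(k*x)=0$ for every flag $x$ of $\ov W$.

$(2)$ If $f(k*x)=0$ for all $k$ and $x$ then $f=0$.
\end{lemma}
Proof. Extend each flag $F$ by setting $F_0=0$ and $F_{2r-i}=F_i^\perp$ for $0\leq i<r$. Call the least $j$ with $\ell\subset F_j$ the {\it level} of $F$. Note that $\ell\subset F_r$ if and only if $\ell\subset F_r^\perp$. Thus the flags of level 1 are the $\ell*x$, and those of level $2r$ are the $k*x$.

For $i\leq r$ let $\ov F_i$ be the image of $F_i\cap\ell^\perp$ in $\ov W$. Its dimension is $i-1$ if $\ell\subset F_i$ or $\ell\not\subset F_i^\perp$, and $i$ otherwise. The distinct non-zero spaces $\ov F_i$ form a flag $\ov F$ of $\ov W$, which equals $x$ when $F$ is $\ell*x$ or $k*x$.

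Let $1\leq j<2r$ and $i=\min(j,2r-j)$. Consider the $i$-panel through a flag $F$ of level $j$ or $j+1$. Its members share $F_{j-1}$ and $F_{j+1}$, so all of them have level $j$ or $j+1$. Exactly one has level $j$: its $i$-th term is $F_{i-1}+\ell$ if $j\leq r$, and $F_{i+1}\cap\ell^\perp$ if $j>r$. Moreover, $\ov F$ is constant on the panel, because $\dim\ov F_{i+1}/\ov F_{i-1}=1$ if $i<r$, and $\dim\ov F_{r-1}=r-1$ if $i=r$.

Therefore, if $f$ vanishes at level $j+1$ then it vanishes at level $j$, whence (2). Let $s_j$ be the sum of $f$ over the flags $F$ of level $j$ with $\ov F=x$. Summing over the above panels gives $s_j+s_{j+1}=0$. So $s_1+s_{2r}=0$, which is (1). \qed

The next lemma lets us choose $W$ as we please when $\dim V$ is odd.

\begin{lemma}\label{type}
Let $\dim V$ be odd. Then $V$ is a hyperplane both of a split and of a non-split orthogonal space $W$, and the character $St_H|_G$ is the same for all choices of $W$.
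\end{lemma}
Proof. Write $V=V'\perp\langle e\rangle$ with $b$ non-degenerate on $V'$. The hyperbolic plane and the anisotropic plane both contain a vector on which the form takes the value $Q(e)$. This gives the first claim.

By \cite[9.3]{DM}, $St_H(g)=0$ unless $g$ is semisimple, in which case
$$St_H(g)=\ep_{\mathbf H}\,\ep_{\mathbf C}\,|{\mathbf C}(\Fq)|_p.$$
Here ${\mathbf C}$ is the connected centralizer of $g$ in ${\mathbf H}={\mathbf{SO}}(W)$, and $\ep$ denotes $-1$ raised to the $\Fq$-rank. Let $g\in G$ be semisimple. As $g$ is trivial on $W/V$, the space $D=(g-1)W$ equals $(g-1)V$. We have $W=D\perp W^g$, where the fixed space $W^g$ has even dimension $2d$, say. Accordingly, ${\mathbf C}={\mathbf C}_1\times{\mathbf{SO}}(W^g)$, where ${\mathbf C}_1$ depends only on $D$ and $g|_D$. The $\Fq$-rank of a special orthogonal group is the Witt index, and for spaces of even dimension the Witt index is additive modulo 2. Hence
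$$St_H(g)=(-1)^{r(D)}\,\ep_{{\mathbf C}_1}\,|{\mathbf C}_1(\Fq)|_p\;q^{d(d-1)}.$$
The right hand side depends only on $V$ and $g$. \qed

\section{The stabilizer of a linear form}

Consider complex matrices $a=(a(F,F'))$ indexed by the flags of $W$. We call $a$ {\it harmonic} if all its rows and columns are harmonic functions. The space of all functions on flags is the direct sum of $S(W)$ and the span of the characteristic functions of the panels. A matrix is harmonic if and only if its image lies in the first summand and it annihilates the second. So, for a subgroup $K$ of $O(W)$, the algebra $\End_K S(W)$ is the algebra of those harmonic matrices that are $K$-invariant, that is, satisfy $a(gF,gF')=a(F,F')$ for all $g\in K$.

\begin{propo}\label{skew}
Let $\lam$ be any linear form on an orthogonal space $W$, and let $K=O(W)_\lam$. Then every skew-symmetric $K$-invariant harmonic matrix $a$ is zero.
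\end{propo}
Proof. We use induction on $r(W)$. If $r(W)=0$ then $a$ is of size 1, and hence zero. Otherwise fix a singular line $\ell$. For $k$ opposite to $\ell$ define harmonic matrices on the flags of $\ov W$ by
$$a_\ell(x,y)=a(\ell*x,\ell*y),\qquad a_k(x,y)=a(\ell*x,k*y).$$
An isometry of $E_k$ preserving $\lam|_{E_k}$, extended by the identity on $\ell+k$, belongs to $K$. So $a_\ell$ and $a_k$ are invariant under the stabilizer of $\lam|_{E_k}$ in $O(E_k)$. By induction, each of them is zero as soon as it is skew-symmetric. In particular, $a_\ell=0$.

\med
(i) {\it If $\lam$ vanishes on both of $\ell,k$, or on neither, then $a_k=0$.} Indeed, choose non-zero $u\in\ell$ and $v\in k$ with $\lam(u)=\lam(v)$. The isometry that interchanges $u,v$ and is trivial on $E_k$ lies in $K$. Therefore
$$a_k(x,y)=a(k*x,\ell*y)=-a(\ell*y,k*x)=-a_k(y,x).$$

(ii) {\it If $\lam(\ell)=0$ then the matrices $a_k$ with $\lam(k)\neq0$ are all equal.} Indeed, let $k=\langle v\rangle$ and $k'=\langle v'\rangle$ be opposite to $\ell$, with $\lam(v)=\lam(v')=1$. Choose $u,u'\in\ell$ with $b(u,v)=b(u',v')=1$. Let $g$ be the isometry that sends $u$ to $u'$ and $v$ to $v'$, and acts on $E_k$ as the natural map $E_k\to\ov W\to E_{k'}$. Then $gw-w\in\ell\subset\ker\lam$ for $w\in\ell^\perp$, and $\lam(gv)=\lam(v)$. So $g\in K$. As $g$ fixes $\ell*x$ and sends $k*y$ to $k'*y$, we get $a_k=a_{k'}$.

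\med
Suppose that $\lam(\ell)=0$. Lemma \ref{level}(1), applied to the rows of $a$, gives $\sum_k a_k=-a_\ell=0$. By (i) and (ii), every $a_k$ is zero. By Lemma \ref{level}(2), the rows indexed by the flags $\ell*x$ are zero. Thus the row of any flag $F$ with $\lam(F_1)=0$ vanishes, and by skew-symmetry so does its column.

Suppose that $\lam(\ell)\neq0$. Then $a_k=0$ for $\lam(k)=0$ by the previous paragraph, and for $\lam(k)\neq 0$ by (i). By Lemma \ref{level}(2), the remaining rows vanish too. \qed

{\bf Proof of Theorem} \ref{t3}. If $a\in\End_KS(W)$ then Proposition \ref{skew} applies to $a-{}^ta$, so $a$ is symmetric. Hence $aa'={}^t(aa')=a'a$ for all $a,a'\in\End_KS(W)$. A module with commutative endomorphism algebra is multiplicity free. \qed

From now on $V=\ker\lam$ is a non-degenerate hyperplane of $W$.

\begin{lemma}\label{same}
If $W$ is not split then $\End_GS(W)=\End_KS(W)$.
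\end{lemma}
Proof. Here $\dim W=2r+2$, and the group $K/G$ of order 2 acts on $\End_GS(W)$. If the action is non-trivial, there is a harmonic matrix $a\neq0$ with $a(gF,gF')=-a(F,F')$ for all $g\in K\setminus G$ and all $F,F'$.

By Lemma \ref{level}(2), there are opposite lines $\ell,k$ such that the harmonic matrix $a(\ell*x,k*y)$ on the flags of $(\ell+k)^\perp$ is non-zero. Repeating this step, we find flags $F,F'$ with $a(F,F')\neq0$ that lie in an orthogonal sum of $r$ hyperbolic planes. The orthogonal complement of this sum is an anisotropic plane, so it contains a non-singular vector $u\in V$. The reflection $w\mapsto w-Q(u)^{-1}b(w,u)u$ belongs to $K\setminus G$ and fixes $F$ and $F'$. Hence $a(F,F')=0$, a contradiction. \qed

\section{Regular constituents}

This section is needed only for Theorem \ref{t2}. Let $S^0(W,\lam)$ be the space of $f\in S(W)$ that vanish at every flag $F$ with $\lam(F_1)=0$; for $r(W)=0$ this means $S(W)$. Given a linear form $\lam$ on a vector space $X$, define $A^0(X,\lam)\subset A(X)$ by the same condition.

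\begin{lemma}\label{aff}
Let $\dim X=r$, let $x_r\in X$ satisfy $\lam(x_r)=1$, and let $M$ be a non-zero $GL(X)_\lam$-submodule of $A^0(X,\lam)$. Then $\ker\lam$ has a basis $x_1,\ldots,x_{r-1}$ such that $M$ contains the character $u\mapsto\psi(u_{12}+\cdots+u_{r-1,r})$ of the group of upper unitriangular matrices with respect to $x_1,\ldots,x_r$.
\end{lemma}
Proof. We use induction on $r$, the case $r=1$ being trivial. Let $r>1$ and $Y=\ker\lam$. Then $GL(X)_\lam$ is the semidirect product of the group of translations $t_y:x\mapsto x+\lam(x)y$ $(y\in Y)$ and the group $GL(Y)$ fixing $x_r$. Choose a linear form $\mu$ on $Y$ such that
$$M_\mu=\{f\in M: t_yf=\psi(\mu(y))f\ \mbox{ for all } y\in Y\}\neq0.$$
For a complete flag $D$ of $Y$, let $\hat D$ be the flag $\langle x_r\rangle\subset\langle x_r\rangle+D_1\subset\cdots$ of $X$, and put $f'(D)=f(\hat D)$. Every flag $F$ with $F_1\not\subset Y$ is a translate of some $\hat D$. So $f\mapsto f'$ is an injective $GL(Y)_\mu$-homomorphism $M_\mu\to A(Y)$.

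The 1-panel through $\hat D$ consists of a flag beginning with $D_1$, at which $f$ vanishes, and the $q$ flags $t_y\hat D$ with $y\in D_1$. If $\mu(D_1)=0$, summation over this panel gives $qf'(D)=0$. Hence $\mu\neq0$, and $M_\mu$ embeds in $A^0(Y,\mu)$. Apply the induction hypothesis to its image, with any $x_{r-1}$ such that $\mu(x_{r-1})=1$. The $(r-1,r)$-entry of $t_y$ in the resulting basis is $\mu(y)$, and the lemma follows. \qed

Let $Y$ be a totally singular subspace of $V$. Choose a totally singular subspace $Y'\subset V$ dual to $Y$, and write
\begin{equation}\label{dec}
W=(Y\oplus Y')\perp W_1,\qquad V_1=V\cap W_1.
\end{equation}
Then $G_Y$ is a parabolic subgroup of $G$ with Levi subgroup $GL(Y)\times SO(V_1)$. Its unipotent radical is generated by the Eichler transformations
$$e_{y,v}:w\mapsto w+b(w,v)y-b(w,y)(v+Q(v)y)\qquad(y\in Y,\ v\in Y+V_1).$$
These act trivially on $Y$ and on $Y^\perp/Y\cong W_1$, where $Y^\perp$ is taken in $W$.

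\begin{lemma}\label{reg}
If $W$ is split then every irreducible $G$-submodule $M$ of $S^0(W,\lam)$ is regular.
\end{lemma}
Proof. If $\dim V\leq2$ then $G$ is a torus, so we may assume that $r=r(W)\geq2$. Choose a flag $F$ at which some function of $M$ is non-zero. Put $X=F_r$ and $Y=X\cap V$. As $F_1\not\subset V$, we have $\dim Y=r-1$. In the notation (\ref{dec}), $r(W_1)=1$, $\dim V_1\in\{1,2\}$, and $X=Y\oplus\langle x_r\rangle$ with $x_r\in W_1$, $\lam(x_r)=1$.

The linear form $\beta(v)=b(x_r,v)$ is non-zero on $V_1$, because the hyperplane $x_r^\perp\cap W_1$ of $W_1$ contains $x_r$ and $V_1$ does not. It is also non-zero on each singular line of $V_1$, as $r(W_1)=1$. For $v\in V_1$ the element $e_{y,v}$ acts on $X$ as the translation by $\beta(v)y$. Since $GL(Y)\subset G_X$, it follows that $G_X$ maps onto $GL(X)_\lam$. Hence the restrictions of the functions of $M$ to the flags ending in $X$ form a non-zero $GL(X)_\lam$-submodule $M'$ of $A^0(X,\lam)$. Let $x_1,\ldots,x_{r-1}$ be the basis of $Y$ that Lemma \ref{aff} provides for $M'$.

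As $SO(V_1)$ is a torus, the stabilizer in $G$ of the chain $\langle x_1\rangle\subset\langle x_1,x_2\rangle\subset\cdots\subset Y$ is a Borel subgroup. Its unipotent radical $U$ has the following root subgroups:

(a) the positive root subgroups of $GL(Y)$;

(b) the groups $\{e_{x_i,v}:v\in\langle x_j\rangle\}$ with $i<j<r$, which are trivial on $X$;

(c) the groups $\{e_{x_i,v}:v\in Z\}$ with $i<r$, where $Z=V_1$ if $V_1$ is anisotropic, and $Z$ is either singular line of $V_1$ otherwise.

\noindent
The simple ones are those that are simple in $GL(Y)$, and those in (c) with $i=r-1$. Thus $U$ acts on $X$ by upper unitriangular matrices. Since $\beta|_Z\neq0$, the character in Lemma \ref{aff} lifts to a non-degenerate character of $U$. It occurs in $M'$, which is a quotient of the $U$-module $M$. \qed

The last lemma serves only to make the parabolic subgroup in Theorem \ref{t2} maximal.

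\begin{lemma}\label{four}
Let $\theta$ be a non-trivial character of $SO_2^+(q)\cong\Fq^\times$. Let $\tau$ be an irreducible character of $SO_4^+(q)$ whose restriction to the torus $GL_1(q)\times SO_2^+(q)$ contains $1\otimes\theta$. Then $\tau$ is regular.
\end{lemma}
Proof. The two simple roots give two commuting normal subgroups $SL_2(q)$ of $SO_4^+(q)$. They contain the elements $(t,t)$ and $(t,t^{-1})$ of the torus, respectively, so neither lies in $\ker\tau$. By Clifford's theorem, every constituent $\tau_1\otimes\tau_2$ of $\tau$ on $SL_2(q)\times SL_2(q)$ has both factors non-trivial. As $SL_2(q)$ is generated by the conjugates of its positive root subgroup, each $\tau_i$ contains a non-trivial character of that subgroup. The product of these two characters is non-degenerate. \qed

\section{The constituents of $St_H|_G$}

{\bf Proof of Theorem} \ref{t1}. (1) By Lemma \ref{type}, we may assume that $W$ is not split. Then $\End_GS(W)=\End_KS(W)$ by Lemma \ref{same}, and this algebra is commutative by Theorem \ref{t3}.

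(2) Let $\rho$ be an irreducible character of $G$. As $|K:G|\leq2$, the character $\rho^K$ is a sum of at most two irreducible characters. Each occurs in $S(W)$ at most once by Theorem \ref{t3}, and the claim follows by Frobenius reciprocity. \qed

{\bf Proof of Theorem} \ref{t2}. As $\rho$ is not regular, $\dim V\geq3$. By Lemma \ref{type}, we may assume that $W$ is split. Let $M\subset S(W)$ be a $G$-submodule affording $\rho$. Choose $m\geq0$ maximal such that some function of $M$ is non-zero at some flag $F$ with $F_m\subset V$. By Lemma \ref{reg}, $m>0$. Put $Y=F_m$ and $P=G_Y$, and use the notation (\ref{dec}).

A flag of $W$ with $m$-th term $Y$ is a pair formed by a complete flag of $Y$ and a flag of $Y^\perp/Y\cong W_1$. Restriction to these flags is therefore a non-zero $P$-homomorphism $M\to A(Y)\otimes S(W_1)$. By the maximality of $m$, its image lies in
$$A(Y)\otimes S^0(W_1,\lam|_{W_1}).$$
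The unipotent radical of $P$ acts trivially on this module, and $W_1$ is split. So $\rho|_P$ contains the inflation $\sigma$ of $St_{GL_m(q)}\otimes\rho'$, where $\rho'$ occurs in $S^0(W_1,\lam|_{W_1})$ and is regular by Lemma \ref{reg}. By Frobenius reciprocity, $\rho$ occurs in $\sigma^G$. The subgroup $P$ is maximal, and the proof is complete, unless $V_1$ is a hyperbolic plane.

In that case $SO(V_1)$ is transitive on the $q-1$ singular lines of $W_1$ outside $V_1$, and $S^0(W_1,\lam|_{W_1})$ consists of the functions on these lines with sum zero. Hence $\rho'\neq1$. Now $St_{GL_m(q)}$ occurs in the character Harish-Chandra induced from the character $St_{GL_{m-1}(q)}\otimes1$ of $GL_{m-1}(q)\times GL_1(q)$, as one sees by restricting $A(Y)$ to the flags through a hyperplane of $Y$. By transitivity of induction, $\rho$ occurs in the character Harish-Chandra induced from a character $St_{GL_{m-1}(q)}\otimes\tau$ of $GL_{m-1}(q)\times SO_4^+(q)$, where $\tau$ is an irreducible constituent of the character Harish-Chandra induced from $1\otimes\rho'$. By Lemma \ref{four}, $\tau$ is regular. If $m=1$ then $\rho=\tau$, contrary to the hypothesis. So $m>1$. The stabilizer of a hyperplane of $Y$ is then a maximal parabolic subgroup of $G$, and the theorem holds with $m-1$ and $\tau$ in place of $m$ and $\rho'$. \qed

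Examples. Both cases below are computed in \cite{Z} by character theory.

(1) Let $V$ be a hyperbolic plane. The flags of $W$ are its $q+1$ singular lines. The group $G$ fixes the two lines in $V$ and permutes the others regularly. So $St_H|_G$ contains $1_G$ twice, and the bound in Theorem \ref{t1}(2) is attained. As $K$ interchanges the two lines in $V$, it acts on the $G$-fixed functions by the two distinct characters of $K/G$.

(2) Let $\dim V=3$. In Theorem \ref{t2} we must have $m=1$ and $\sigma=1_P$, so $\sigma^G=1_G+St_G$. Thus every non-trivial constituent of $St_H|_G$ is regular.

\end{document}
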